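\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\riem}{Riem}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\begin{document}

\title[A Hessian formula for biconservative submanifolds]{A Hessian formula and the rigidity of biconservative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of the two rigidity theorems of Fetcu, Loubeau, and Oniciuc for compact biconservative submanifolds with non-negative sectional curvature in space forms. It consists of a formula for the Hessian of a single function, followed by the maximum principle. The proof also shows that the hypothesis of constant scalar curvature in the first theorem, and the bound $m\leq 10$ on the dimension in the second, can be removed.
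\end{abstract}

\maketitle

\section{Introduction}

Since the work of J.~Simons \cite{JS} in $1968$, a standard way to prove that a submanifold is rigid has been to compute the Laplacian of the squared norm of its shape operator $A$. In $1969$, K.~Nomizu and B.~Smyth \cite{NS} showed in this way that a compact hypersurface of a space form with constant mean curvature (CMC) and non-negative sectional curvature has $\nabla A=0$. In $1977$, S.-Y.~Cheng and S.-T.~Yau \cite{CY} carried out the computation for arbitrary Codazzi tensors. When the mean curvature varies, their formula contains a term with no sign, and some other hypothesis is needed to control it.

One such hypothesis comes from the theory of biharmonic maps, the critical points of $E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\,dv$, where $\tau(\phi)$ is the tension field. Their Euler-Lagrange equation was found by G.~Y.~Jiang \cite{J}. A submanifold is \emph{biharmonic} if it satisfies this equation, \emph{proper-biharmonic} if moreover it is not minimal, and \emph{biconservative} if it satisfies the tangent part of the equation (see \cite{CMOP,LMO}). In a space form, all CMC hypersurfaces are biconservative, and one may ask whether the Nomizu-Smyth theorem holds for this larger class.

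D.~Fetcu, E.~Loubeau, and C.~Oniciuc obtained the following two answers, the main results of Sections $3$ and $4$ of \cite{FLO}. Here PMC means that the mean curvature vector field $H$ is non-zero and parallel in the normal bundle, and PNMC means that $H$ has no zeros and $H/|H|$ is parallel.

\begin{theoremA}[\cite{FLO}]
Let $M^m$ be a compact non-minimal biconservative hypersurface in $N^{m+1}(c)$, $c\in\{-1,0,1\}$, with $\riem^M\geq0$ and constant scalar curvature. Then $M$ is a round hypersphere or, only when $c=1$, a standard product of two spheres.
\end{theoremA}

\begin{theoremB}[\cite{FLO}]
Let $M^m$ be a compact PNMC biconservative submanifold in $N^n(c)$ with $\riem^M\geq0$ and $m\leq10$. Then $M$ is PMC and $\nabla A_H=0$.
\end{theoremB}

The original proof of Theorem A goes through the Laplacian of the stress-energy tensor of $E_2$. That of Theorem B uses a Bochner type formula, an inequality for $|\nabla A|^2$ going back to J.-H.~Chen \cite{JHC}, and a long analysis of the case $m=10$. A version of Theorem B for hypersurfaces whose mean curvature may vanish appears in \cite{FO}.

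The shortest proofs we know of are due to \c{S}.~Andronic and A.~Kayhan \cite{AK}, and they also treat the two theorems separately. For Theorem A they use the Cheng-Yau operator of the divergence-free tensor $f^2A$, where $f$ is the mean curvature function. For Theorem B they deduce from Chen's inequality that $|A|^2+m^2f^2/2$ is subharmonic when $m\leq10$, and then study the equality case by means of smooth principal frames and their connection forms on an open dense set. For $m>10$, rigidity was later obtained under pinching conditions on $|A|^2$ by A.~Kayhan \cite{K} and by \c{S}.~Andronic, A.~Kayhan, and R.~Ye\u{g}in \c{S}en \cite{AKY}.

We use the same function as \cite{AK}, but we do not try to make it subharmonic. Its Hessian in the direction of $\grad f$ turns out to be positive, and larger than the negative term in the trace of the Hessian. The function is therefore a subsolution of an elliptic operator in every dimension, and the maximum principle gives $\nabla A=0$ at once. No Chen inequality, equality case, smooth principal frame, or auxiliary divergence-free tensor is needed. The closest earlier computation is the second alternative proof in \cite[Section~3]{AK}. There the function, already known to be constant, is differentiated twice along $\grad f$ to reach a contradiction. What we add is that this second derivative has a sign in general, and can be combined with the Laplacian.

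The paper is organized as follows. Section $2$ fixes the setting and states the two classical theorems that we quote. In Section $3$ we compute the Hessian. In Section $4$ we prove Theorems A and B together, with no assumption on the scalar curvature or on the dimension. To our knowledge, this stronger statement is new. As a consequence, we verify the conjecture of A.~Balmu\c{s}, S.~Montaldo, and C.~Oniciuc \cite{BMO} on the classification of proper-biharmonic hypersurfaces in spheres for those that are compact and non-negatively curved.

\medskip

\noindent{\bf Conventions.} Manifolds are smooth, connected, without boundary, and of dimension $m\geq2$. We denote by $N^n(c)$ the simply connected space form of curvature $c$, and $\riem^M\geq0$ means that the sectional curvature of $M$ is non-negative. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. Submanifolds are immersed, and classification statements refer to their images.

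\section{Preliminaries}

Let $\phi:M^m\to N^n(c)$ be a submanifold with a unit normal vector field $\eta$ such that
\begin{equation}\label{eq:setting}
\nabla^\perp\eta=0\quad\text{and}\quad H=f\eta
\end{equation}
for a smooth function $f$, which may vanish or change sign. This covers PNMC submanifolds, with $\eta=H/|H|$. It also covers all hypersurfaces, after passing to a double cover if there is no global unit normal.

We write $A=A_\eta$, so that $\trace A=mf$. As $\eta$ is parallel, the Codazzi equation reads $(\nabla_XA)Y=(\nabla_YA)X$, and it gives $\Div A=m\grad f$.

Biconservativity is equivalent to $\Div S_2=0$, where $S_2=-\frac{m^2}{2}|H|^2I+2mA_H$ is the stress-energy tensor of $E_2$ (see \cite{CMOP,LMO}). In our setting $S_2=-\frac{m^2}{2}f^2I+2mfA$, so $\Div S_2=2mA(\grad f)+m^2f\grad f$. Hence $M$ is biconservative if and only if
\begin{equation}\label{eq:bicons}
A(\grad f)=-\frac m2f\grad f.
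\end{equation}

We need the usual commutation rule behind all Simons type formulas.

\begin{lemma}\label{l:comm}
Let $\{e_i\}$ be an orthonormal basis of $T_pM$ with $Ae_i=\lambda_ie_i$, and let $K_{ij}=\la R(e_i,e_j)e_j,e_i\ra$. Then
$$
\la(\nabla^2_{e_i,e_i}A)e_j,e_j\ra=\la(\nabla^2_{e_j,e_j}A)e_i,e_i\ra+K_{ij}(\lambda_j-\lambda_i).
$$
\end{lemma}

\begin{proof}
By the Codazzi equation, $\la(\nabla^2_{X,Y}A)V,W\ra$ is symmetric in $Y,V,W$. The difference of the two second derivatives in the statement is therefore
$$
\la(\nabla^2_{e_i,e_j}A-\nabla^2_{e_j,e_i}A)e_i,e_j\ra=\la R(e_i,e_j)Ae_i-AR(e_i,e_j)e_i,e_j\ra=K_{ij}(\lambda_j-\lambda_i).\qedhere
$$
\end{proof}

The first result that we quote is E.~Hopf's strong maximum principle. Note that it does not require the coefficients to be continuous.

\begin{theorem}[{\cite[Theorem 3.5]{GT}}]\label{t:Hopf}
Let $L=a^{ij}\partial_i\partial_j+\beta^k\partial_k$ be a uniformly elliptic operator with bounded coefficients on a connected open set $\Omega\subset\mathbb R^m$. If $v\in C^2(\Omega)$ satisfies $Lv\geq0$ and attains its maximum in $\Omega$, then $v$ is constant.
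\end{theorem}

The second one is used, as in \cite{FLO}, only to name the hypersurfaces once $\nabla A=0$ has been proved.

\begin{theorem}[\cite{L,R}]\label{t:parallel}
A hypersurface of $N^{m+1}(c)$, $c\in\{-1,0,1\}$, with $\nabla A=0$ is an open part of a complete totally umbilical hypersurface or of a standard product $\mathbb S^{m_1}\times\mathbb H^{m_2}$, $\mathbb S^{m_1}\times\mathbb E^{m_2}$, or $\mathbb S^{m_1}\times\mathbb S^{m_2}$, according as $c=-1$, $0$, or $1$.
\end{theorem}

\section{A Simons type formula for the Hessian}

Let $M$ be a biconservative submanifold satisfying \eqref{eq:setting}, and put
$$
\mu=-\frac m2f,\qquad Z=\grad\mu,\qquad B=A-\mu I,\qquad u=\frac12|A|^2+\mu^2.
$$
With this notation, $\trace A=-2\mu$ and Equation \eqref{eq:bicons} becomes $BZ=0$.

\begin{proposition}\label{p:hess}
If $\riem^M\geq0$, then
\begin{equation}\label{eq:trace}
\trace\Hess u\geq|\nabla A|^2-4|Z|^2
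\end{equation}
and, at the points where $Z\neq0$,
\begin{equation}\label{eq:direction}
(\Hess u)\left(\frac{Z}{|Z|},\frac{Z}{|Z|}\right)\geq5|Z|^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix $p\in M$ and an orthonormal basis $\{e_i\}$ of $T_pM$ with $Be_i=b_ie_i$. If $Z(p)\neq0$, we take $e_1=Z/|Z|$, and then $b_1=0$.

Since $\trace\nabla_XA=-2X\mu$, we have $Xu=\la\nabla_XA,B\ra$. Differentiating again,
$$
(\Hess u)(X,X)=|\nabla_XA|^2+2(X\mu)^2+\la\nabla^2_{X,X}A,B\ra,
$$
and Lemma \ref{l:comm} gives
\begin{equation}\label{eq:hess}
\begin{split}
(\Hess u)(e_i,e_i)={}&|\nabla_{e_i}A|^2+2(e_i\mu)^2+\sum_jb_j\la(\nabla^2_{e_j,e_j}A)e_i,e_i\ra\\
&+\sum_jK_{ij}b_j(b_j-b_i).
\end{split}
\end{equation}

Next, write $SX=\nabla_XZ$, so that $S$ is the symmetric operator of $\Hess\mu$. Differentiating $BZ=0$ and using the Codazzi equation, we get
\begin{equation}\label{eq:first}
BSX=-(\nabla_XB)Z=\la X,Z\ra Z-(\nabla_ZA)X.
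\end{equation}
The right-hand side is a symmetric operator in $X$, with trace $|Z|^2+2|Z|^2$. Hence
\begin{equation}\label{eq:BS}
BS=SB\quad\text{and}\quad\sum_jb_j\la Se_j,e_j\ra=\trace(BS)=3|Z|^2.
\end{equation}

Now sum \eqref{eq:hess} over $i$. As $\trace\nabla^2_{e_j,e_j}A=-2\la Se_j,e_j\ra$, the third term contributes $-6|Z|^2$ by \eqref{eq:BS}. Thus
$$
\trace\Hess u=|\nabla A|^2-4|Z|^2+\frac12\sum_{i,j}K_{ij}(b_i-b_j)^2,
$$
which proves \eqref{eq:trace}.

For \eqref{eq:direction}, differentiate $BZ=0$ twice:
$$
(\nabla^2_{X,X}B)Z+2(\nabla_XB)SX+B\nabla^2_{X,X}Z=0.
$$
Take the inner product with $Z$. The last term drops out, because $BZ=0$, and the middle one becomes $-2\la SX,BSX\ra$ by \eqref{eq:first}. Since $A=B+\mu I$, this gives
$$
\la(\nabla^2_{X,X}A)Z,Z\ra=|Z|^2\la SX,X\ra+2\la SX,BSX\ra.
$$
We put $X=e_j$, multiply by $b_j$, and sum. By \eqref{eq:BS} we have $b_jSe_j=SBe_j=BSe_j$, and so
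$$
\sum_jb_j\la(\nabla^2_{e_j,e_j}A)Z,Z\ra=3|Z|^4+2|BS|^2.
$$
If $Z(p)\neq0$, Equation \eqref{eq:hess} with $i=1$ now reads
$$
(\Hess u)(e_1,e_1)=|\nabla_{e_1}A|^2+5|Z|^2+\frac{2|BS|^2}{|Z|^2}+\sum_jK_{1j}b_j^2,
$$
which proves \eqref{eq:direction}.
\end{proof}

\begin{remark}\label{r:scalar}
A reader interested only in Theorem A needs neither \eqref{eq:direction} nor the maximum principle. For a hypersurface with constant scalar curvature, the Gauss equation shows that $|A|^2-4\mu^2$ is constant, so $\grad u=6\mu Z$. Multiplying \eqref{eq:trace} by $\mu^2$ and integrating by parts, we get
$$
\int_M\mu^2\left(|\nabla A|^2+8|Z|^2\right)\leq0.
$$
Hence $\mu^2$ is constant. It is non-zero, since $M$ is not minimal, and therefore $\nabla A=0$. The weight $f^2$ is the one used in \cite{FLO} and \cite{AK}, and \eqref{eq:trace} itself is a case of the Cheng-Yau formula, as observed in \cite{AK}.
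\end{remark}

\section{The maximum principle and applications}

Adding the two inequalities of Proposition \ref{p:hess} gives our main result.

\begin{theorem}\label{t:main}
Let $\phi:M^m\to N^n(c)$ be a compact biconservative submanifold satisfying \eqref{eq:setting}, with $\riem^M\geq0$. Then $\nabla A=0$. In particular, $f$ is constant.
\end{theorem}

\begin{proof}
Put $E=Z/|Z|$ where $Z\neq0$, and $E=0$ elsewhere. Define
$$
Lv=\trace\Hess v+(\Hess v)(E,E).
$$
By \eqref{eq:trace} and \eqref{eq:direction}, at every point of $M$ we have
\begin{equation}\label{eq:Lu}
Lu\geq|\nabla A|^2+|Z|^2\geq0.
\end{equation}
In coordinates, $L=(g^{ij}+E^iE^j)(\partial_i\partial_j-\Gamma_{ij}^k\partial_k)$. Since $|E|\leq1$, this operator is uniformly elliptic with bounded coefficients on every small coordinate ball. By Theorem \ref{t:Hopf}, the non-empty closed set where $u$ attains its maximum is also open. So $u$ is constant, $Lu=0$, and \eqref{eq:Lu} gives $\nabla A=0$.
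\end{proof}

The next corollary is Theorem B without the bound on the dimension.

\begin{corollary}\label{c:pnmc}
A compact PNMC biconservative submanifold $\phi:M^m\to N^n(c)$ with $\riem^M\geq0$ is PMC and satisfies $\nabla A_H=0$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $f=|H|$ is constant and $\nabla A=0$. Hence $H=f\eta$ and $A_H=fA$ are parallel.
\end{proof}

We also obtain Theorem A without the hypothesis on the scalar curvature.

\begin{corollary}\label{c:hyp}
Let $\phi:M^m\to N^{m+1}(c)$, $c\in\{-1,0,1\}$, be a compact non-minimal biconservative hypersurface with $\riem^M\geq0$.
\begin{enumerate}
\item If $c\in\{-1,0\}$, then $M$ is a hypersphere $\mathbb S^m(r)$, $r>0$.
\item If $c=1$, then $M$ is a hypersphere $\mathbb S^m(r)$, $0<r<1$, or a product $\mathbb S^{m_1}(r_1)\times\mathbb S^{m_2}(r_2)$ with $m_1+m_2=m$, $r_1^2+r_2^2=1$, and $r_1\neq\sqrt{m_1/m}$.
\end{enumerate}
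\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $\phi(M)$ is an open part of one of the connected hypersurfaces in Theorem \ref{t:parallel}. Being compact, it is the whole hypersurface. The compact ones in that list are the hyperspheres and, for $c=1$, the products of two spheres. It remains to discard the minimal ones, which occur for $c=1$. They are $\mathbb S^m(1)$ and, since the principal curvatures of the product are $r_2/r_1$ and $-r_1/r_2$ with multiplicities $m_1$ and $m_2$, the products with $r_1^2=m_1/m$.
\end{proof}

Our last corollary was proved for $m\leq10$ in \cite{JHC} and for constant scalar curvature in \cite{FLO}.

\begin{corollary}\label{c:biharmonic}
A compact proper-biharmonic hypersurface $\phi:M^m\to\mathbb S^{m+1}$ with $\riem^M\geq0$ is $\mathbb S^m(1/\sqrt2)$ or $\mathbb S^{m_1}(1/\sqrt2)\times\mathbb S^{m_2}(1/\sqrt2)$, with $m_1+m_2=m$ and $m_1\neq m_2$.
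\end{corollary}

\begin{proof}
Corollary \ref{c:hyp} applies, and $f$ is a non-zero constant. The normal part of the biharmonic equation, $\trace\Hess f=(|A|^2-m)f$ (see \cite{BMO}), then gives $|A|^2=m$. For a hypersphere this means $r^2=1/2$. For a product it means $m_1t+m_2/t=m$, where $t=r_2^2/r_1^2$, so $t=1$ or $t=m_2/m_1$. The second value is the minimal case, and hence $t=1$ and $m_1\neq m_2$.
\end{proof}

\begin{remark}
In Theorem \ref{t:main}, compactness serves only to provide a maximum point of $u$. The conclusion therefore holds whenever $|A|^2+m^2f^2/2$ attains its maximum, and in particular when it is constant (compare with the local results in \cite{AKY}). On the other hand, the curvature hypothesis cannot be omitted, as spheres contain compact non-CMC biconservative hypersurfaces \cite{MOP}.
\end{remark}

\section*{Open problems}

Proposition \ref{p:hess} uses the sign of each sectional curvature $K_{ij}$, and our argument does not decide the following question.

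\medskip

\textit{Must a compact biconservative hypersurface of $\mathbb S^{m+1}$ with non-negative Ricci curvature be CMC?}

\medskip

Inequality \eqref{eq:Lu} is local, which suggests a second question.

\medskip

\textit{Does Theorem \ref{t:main} hold for complete submanifolds, without assuming that $u$ attains its maximum?}

\end{document}
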